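\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mo}{\mathfrak{o}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\qv}{\langle X\rangle}
\newcommand{\eps}{\varepsilon}

\title{Occupied Processes: One Path at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tissot-Daguette's It\^o formula gives the dynamics of $f(\calO_t,X_t)$, where $X$ is a continuous semimartingale and $\calO$ its occupation flow. We deduce it from the ordinary It\^o formula for functions of two real variables, applied one path at a time. Once the path is fixed and the flow is indexed by its mass, a single difference quotient shows that $f$ becomes a classical $\calC^{1,2}$ function. The result then follows by substitution, after adding $\eps t$ to the clock if the latter can pause. The flow is never discretized, and no growth condition is needed.
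\end{abstract}

\section{Introduction}

Our starting point is F\"ollmer's reading \cite{Follmer} of the classical identity
\begin{equation}\label{eq:classical}
dF(A_t,X_t)=\partial_aF(A_t,X_t)\,dA_t+\frac12\partial_{xx}F(A_t,X_t)\,d\qv_t+\partial_xF(A_t,X_t)\,dX_t,
\end{equation}
where $X$ is a continuous semimartingale and $A$ is continuous and nondecreasing. The identity holds path by path, outside a null set that depends on neither $F$ nor $A$. One may therefore look at the path first and choose $F$ afterwards. How much path dependence can this choice absorb?

We show that it absorbs dependence on the \textit{occupation flow} $\calO_t=\int_0^t\delta_{X_s}d\qv_s$ and on its \textit{calendar time} version $\tilde\calO_t=\int_0^t\delta_{X_s}ds$. For these flows, Tissot-Daguette \cite[Theorem 3.1]{TD} proved that
\begin{align}
df(\calO_t,X_t)&=\Big(\partial_\mo+\frac12\partial_{xx}\Big)f(\calO_t,X_t)\,d\qv_t+\partial_xf(\calO_t,X_t)\,dX_t,\label{eq:itoQV}\\
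df(\tilde\calO_t,X_t)&=\partial_\mo f(\tilde\calO_t,X_t)\,dt+\frac12\partial_{xx}f(\tilde\calO_t,X_t)\,d\qv_t+\partial_xf(\tilde\calO_t,X_t)\,dX_t,\label{eq:itoCal}
\end{align}
with the occupation derivative $\partial_\mo$ recalled in Section~\ref{sec:derivative}. This is the main theorem of \cite{TD}, and the source of the Feynman-Kac formulae and path-dependent PDEs studied there.

B\'ethencourt, Catellier and Tanr\'e \cite{BCT} gave a calendar time version for particle systems. Soner, Tissot-Daguette and Zhang \cite{STZ} gave one for It\^o processes with absolutely continuous clocks. Both works ask for continuity in the weak topology, whereas \cite{TD} only asks for continuity in total variation. The proofs for general continuous semimartingales \cite{TD,BCT} follow a scheme familiar from the functional It\^o calculus \cite{Dupire,ContFournie}. Time is partitioned, each increment of $f$ is split into a move of the measure and a move of the spot, and the two resulting sums are shown to converge.

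\subsection{Contributions}

We prove \eqref{eq:itoQV} and \eqref{eq:itoCal} under the hypotheses of \cite{TD}, without running this scheme. For a fixed path, Proposition~\ref{prop:key} shows that
\[
F(t,x):=f(\tilde\calO_t,x)\quad\text{is of class }\calC^{1,2},\qquad \partial_tF(t,X_t)=\partial_\mo f(\tilde\calO_t,X_t).
\]
Thus \eqref{eq:itoCal} is an instance of \eqref{eq:classical}. The same argument applies to the clock $\qv_t+\eps t$, and $\eps\downarrow0$ gives \eqref{eq:itoQV}.

Like the earlier proofs, ours rests on the finite-dimensional It\^o formula, but it needs only the statement, in F\"ollmer's form. That statement involves no measure-valued variable, and we recall its short proof in Appendix~\ref{app:Follmer}. The freedom to let $F$ depend on the path is a well-known feature of pathwise calculus, and inverting a clock or adding $\eps t$ to it are standard devices. Our contribution is the reduction itself. It is compared with the earlier arguments in Section~\ref{sec:comparison}.

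\section{Occupied Processes}

Let $\calM$ be the cone of finite positive Borel measures on $\R$, with the total variation norm $\|\cdot\|$. Put $\calD=\calM\times\R$ and $\phi\cdot\mo=\int\phi\,d\mo$. Throughout, $X$ is a real continuous semimartingale on $(\Omega,\calF,(\calF_t)_{t\ge0},\Q)$, with the filtration augmented as usual.

A \textit{clock} is a continuous, adapted, nondecreasing process $\Lambda$ with $\Lambda_0=0$. It defines the flow
\[
\calO^\Lambda_t=\int_0^t\delta_{X_s}\,d\Lambda_s,\qquad\text{that is,}\qquad \phi\cdot\calO_t^\Lambda=\int_0^t\phi(X_s)\,d\Lambda_s .
\]
The clocks $\qv_t$ and $t$ give $\calO$ and $\tilde\calO$. Every flow has continuous paths in $\calM$, since $\|\calO_t^\Lambda-\calO_s^\Lambda\|=|\Lambda_t-\Lambda_s|$.

\subsection{Classical Tools}

Write $F\in\calC^{1,2}(\R_+\times\R)$ if $F$, $\partial_aF$, $\partial_xF$ and $\partial_{xx}F$ are continuous in $(a,x)$.

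\begin{proposition}\label{prop:Follmer}
\textnormal{(F\"ollmer \cite{Follmer}; see also \cite[Theorem 1]{Schied})}
There are deterministic grids $\Pi^N$ of $\R_+$ with vanishing mesh, and an event $\Omega_0$ of probability one, with the following property. For all $\omega\in\Omega_0$, all continuous nondecreasing $A:\R_+\to\R_+$, all $F\in\calC^{1,2}(\R_+\times\R)$ and all $t\ge0$,
\begin{equation}\label{eq:Follmer}
\begin{split}
F(A_t,X_t)-F(A_0,X_0)={}&\int_0^t\partial_aF(A_s,X_s)\,dA_s+\frac12\int_0^t\partial_{xx}F(A_s,X_s)\,d\qv_s\\
&+\lim_{N\to\infty}\sum\partial_xF(A_u,X_u)(X_v-X_u),
\end{split}
\end{equation}
where the sum runs over consecutive points $u<v\le t$ of $\Pi^N$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:Follmer}.
\end{proof}

We also use two textbook facts \cite[Chapter IV, \S2]{RY} about continuous adapted processes $H,H^n$.
\begin{itemize}
\item[I.] The sums $\sum H_u(X_v-X_u)$ converge in probability to $\int_0^tH\,dX$.
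\item[II.] If $H^n\to H$ uniformly on $[0,t]$ almost surely, then $\int_0^tH^n\,dX\to\int_0^tH\,dX$ in probability.
\end{itemize}

\section{It\^o Calculus}

\subsection{Occupation Derivative}\label{sec:derivative}

\begin{definition}\label{def:class}
A function $f:\calD\to\R$ belongs to $\calC^{1,2}(\calD)$ if $f,\partial_xf,\partial_{xx}f$ are continuous and there is a continuous map $(\mo,x,y)\mapsto\delta_\mo f(\mo,x)(y)$ such that
\begin{equation}\label{eq:linear}
f(\mo',x)-f(\mo,x)=\int_0^1\delta_\mo f\big(\mo+\eta(\mo'-\mo),x\big)\cdot(\mo'-\mo)\,d\eta
\end{equation}
for all $x\in\R$ and all compactly supported $\mo,\mo'\in\calM$. The \textit{occupation derivative} of $f$ is $\partial_\mo f(\mo,x)=\delta_\mo f(\mo,x)(x)$.
\end{definition}

This class contains the one in \cite{TD}, where \eqref{eq:linear} is required for all $\mo,\mo'$ and $\delta_\mo f$ must also grow at most quadratically in $y$. The next result is deterministic.

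\begin{proposition}\label{prop:key}
Let $f\in\calC^{1,2}(\calD)$, let $Y:\R_+\to\R$ be continuous, and set $m_a=\int_0^a\delta_{Y_c}\,dc$. Then $F(a,x):=f(m_a,x)$ belongs to $\calC^{1,2}(\R_+\times\R)$, and
\begin{equation}\label{eq:key}
\partial_aF(a,x)=\delta_\mo f(m_a,x)(Y_a).
\end{equation}
\end{proposition}
\begin{proof}
As $\|m_b-m_a\|=|b-a|$, the functions $F,\partial_xF,\partial_{xx}F$ are continuous. For $b\ne a$, we have $m_b-m_a=(b-a)\int_0^1\delta_{Y_{a+\theta(b-a)}}d\theta$, so \eqref{eq:linear} reads
\[
\frac{F(b,x)-F(a,x)}{b-a}=\int_0^1\!\!\int_0^1\delta_\mo f\big(m_a+\eta(m_b-m_a),x\big)\big(Y_{a+\theta(b-a)}\big)\,d\theta\,d\eta .
\]
The integrand is continuous in $(b,\eta,\theta)\in\R_+\times[0,1]^2$. Letting $b\to a$ gives \eqref{eq:key}, whose right side is continuous in $(a,x)$.
\end{proof}

\subsection{It\^o's Formula}

An It\^o integral only makes sense for an adapted integrand. As in \cite{TD}, the processes $\partial_xf(\calO^\Lambda,X)$ are understood to be adapted in this section. Appendix~\ref{app:adapted} checks that this convention adds no hypothesis to the theorem.

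\begin{theorem}\label{thm:ito}
\textnormal{(It\^o's formula \cite{TD})}
Let $X$ be a continuous semimartingale and $f\in\calC^{1,2}(\calD)$. Then \eqref{eq:itoQV} and \eqref{eq:itoCal} hold. That is, for $\Lambda_t=\qv_t$ and for $\Lambda_t=t$, almost surely for all $t\ge0$,
\begin{equation}\label{eq:ito}
\begin{split}
f(\calO^\Lambda_t,X_t)-f(0,X_0)={}&\int_0^t\partial_\mo f(\calO^\Lambda_s,X_s)\,d\Lambda_s+\frac12\int_0^t\partial_{xx}f(\calO^\Lambda_s,X_s)\,d\qv_s\\
&+\int_0^t\partial_xf(\calO^\Lambda_s,X_s)\,dX_s .
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Both sides are continuous in time, so it suffices to treat a fixed $t$.

\medskip\noindent
\textit{Step 1} (Invertible clocks). Let $\Lambda$ be any clock whose paths are bijections of $\R_+$. Fix $\omega\in\Omega_0$, and take $m$ and $F$ from Proposition~\ref{prop:key} with $Y=X\circ\Lambda^{-1}$. Then $Y_{\Lambda_s}=X_s$ and, by a change of variable, $m_{\Lambda_s}=\calO^\Lambda_s$. Hence
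\[
(F,\ \partial_aF,\ \partial_xF,\ \partial_{xx}F)(\Lambda_s,X_s)=(f,\ \partial_\mo f,\ \partial_xf,\ \partial_{xx}f)(\calO_s^\Lambda,X_s),\qquad s\ge0.
\]
Substitute this into \eqref{eq:Follmer} with $A=\Lambda$. The sums there become the Riemann sums of $\partial_xf(\calO^\Lambda,X)$, so their limit is almost surely the It\^o integral, by fact~I. This proves \eqref{eq:ito} for $\Lambda$, and in particular for $\Lambda_t=t$.

\medskip\noindent
\textit{Step 2} (The clock $\qv$). For $\eps>0$, Step 1 applies to $\Lambda^\eps_s=\qv_s+\eps s$, whose flow is $\calO+\eps\tilde\calO$. For each $g\in\{f,\partial_\mo f,\partial_xf,\partial_{xx}f\}$ and each path, the map
\[
(\eps,s)\longmapsto g(\calO_s+\eps\tilde\calO_s,X_s)
\]
is continuous on the compact $[0,1]\times[0,t]$. It therefore tends to $g(\calO_s,X_s)$ uniformly in $s$ as $\eps\downarrow0$. Since $d\Lambda_s^\eps=d\qv_s+\eps\,ds$, every term of \eqref{eq:ito} for $\Lambda^\eps$ converges to its counterpart for $\qv$: the stochastic integral by fact~II, and the others pathwise.
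\end{proof}

\begin{example}
Step 2 is there because a pause of the clock can create a kink. Take $f(\mo,x)=\int\arctan(y)\,\mo(dy)$. Suppose that $\qv$ equals $a>0$ on $[l,r]$ and is strictly increasing elsewhere, while the drift makes $X_l\ne X_r$. As a function of the mass of $\calO$, the functional then has slope $\arctan X_l$ to the left of $a$ and $\arctan X_r$ to the right.
\end{example}

\begin{remark}
Proposition~\ref{prop:key} uses neither the dimension nor any link between $Y$ and $X$. Its proof carries over to $x\in\R^p$ and $m_a=\nu+\sum_{k\le n}\int_0^a\delta_{Y^k_c}dc$, with $\nu$ compactly supported and $Y^k$ continuous in $\R^d$. It then gives $\partial_aF(a,x)=\sum_k\delta_\mo f(m_a,x)(Y_a^k)$. With the vector form of Proposition~\ref{prop:Follmer} \cite[Section 3]{Schied}, Step 1 alone yields the formula for particle systems in \cite[Proposition 9]{BCT}.
\end{remark}

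\subsubsection{Connection with the Earlier Proofs}\label{sec:comparison}

The proofs in \cite[Appendix B.1]{TD} and \cite{BCT} write the increment of $f$ as
\[
\sum\big[f(\calO^\Lambda_v,X_v)-f(\calO^\Lambda_u,X_v)\big]+\sum\big[f(\calO^\Lambda_u,X_v)-f(\calO^\Lambda_u,X_u)\big].
\]
The first sum is turned into the integral of a piecewise defined process. Its convergence is obtained from moduli of continuity in \cite{TD}, and from weakly compact sets of measures in \cite{BCT}. For the second sum, both papers refer to the classical case and omit the details. To supply them, one must either redo the Taylor expansion with a varying measure argument, or apply It\^o's formula on each subinterval with a random measure as parameter and then pass to the limit. Neither sum appears in our proof. The only approximation left is $\eps\downarrow0$, and calendar time does not need it.

For fixed $x$, identity \eqref{eq:key} is the differential form of the chain rule in \cite[Proposition 3]{TD} and \cite[Proposition 6]{BCT}. The first paper derives that rule from the It\^o formula, and the second from a further partition argument. Both also compute the difference quotient of $f$ along a ray $\mo+h\delta_x$; see e.g.\ \cite[Section 3.2.1]{TD}. Proposition~\ref{prop:key} takes the same quotient along the flow itself, and this turns out to be enough for the whole theorem.

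\appendix

\section{Adaptedness}\label{app:adapted}

Since $\calM$ is not separable, a continuous function of a random measure need not be measurable. This point is left implicit in \cite{TD}. We verify that our proof needs no more than the statement of the theorem does.

For \eqref{eq:itoCal}, Step 1 uses adaptedness only for the integrand of that very formula, and only to identify the limit of its Riemann sums as an It\^o integral. So \eqref{eq:itoCal} holds whenever its It\^o integral is defined, and it always holds if the integral is read as that limit.

For \eqref{eq:itoQV}, no assumption is needed at all. Let $\mu$ be an absolutely continuous random measure such that $\phi\cdot\mu$ is $\calF_s$-measurable for all $\phi\in\calC_0(\R)$. For each $\mo\in\calM$, the distance $\|\mu-\mo\|$ is $\calF_s$-measurable, as a supremum of $\phi\cdot(\mu-\mo)$ over countably many $\phi$. Since $L^1(\R)$ is separable, $\mu$ is a Borel random element of it. Hence $\partial_xf(\mu,X_s)$ is $\calF_s$-measurable. This applies to $\mu=\calO_s$, which has the local time as density \cite[Chapter VI, \S1]{RY}.

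The auxiliary integrands of Step 2 are brought into this case by smoothing. Let $\rho_\eps$ be the uniform law on $[-\eps,\eps]$, and put $f_\eps(\mo,x)=f(\rho_\eps*\mo,x)$. Convolution with $\rho_\eps$ is a linear contraction that preserves compact supports, so $f_\eps\in\calC^{1,2}(\calD)$ with
\[
\delta_\mo f_\eps(\mo,x)(y)=\frac12\int_{-1}^1\delta_\mo f(\rho_\eps*\mo,x)(y+\eps z)\,dz .
\]
Apply Step 1 to $f_\eps$ and $\Lambda^\eps$. The stochastic integrand is $\partial_xf(\mu^\eps,X)$ with $\mu^\eps_s=\rho_\eps*(\calO_s+\eps\tilde\calO_s)$. It is adapted because $\mu_s^\eps$ is absolutely continuous. If $\eps\downarrow0$ and $r\to s$ in $[0,t]$, then
\[
\|\mu^\eps_r-\calO_s\|\le\eps t+|\qv_r-\qv_s|+\|\rho_\eps*\calO_s-\calO_s\|\longrightarrow0,
\]
by continuity of translations in $L^1(\R)$. It follows that
\[
(f_\eps,\partial_\mo f_\eps,\partial_xf_\eps,\partial_{xx}f_\eps)(\calO_r+\eps\tilde\calO_r,X_r)\longrightarrow(f,\partial_\mo f,\partial_xf,\partial_{xx}f)(\calO_s,X_s).
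\]
As $[0,t]$ is compact, this gives the uniform convergence used in Step 2, which then concludes as before.

\section{Proofs}

\subsection{Proposition \ref{prop:Follmer}}\label{app:Follmer}

\begin{proof}
The argument is F\"ollmer's. Along the dyadic grids, $\sum(X_v-X_u)^2\to\qv_t$ in probability for each $t$ \cite[Chapter IV, \S1]{RY}. A diagonal extraction gives grids $\Pi^N$ and an event $\Omega_0$ of probability one on which the convergence holds for all rational $t$. It then holds for all $t$, since the sums are nondecreasing in $t$ and $\qv$ is continuous. On $\Omega_0$, the measures $\sum(X_v-X_u)^2\delta_u$ therefore converge weakly to $d\qv$ on each $[0,t]$.

Now fix $\omega\in\Omega_0$, $A$, $F$ and $t$, and write $\Delta A=A_v-A_u$, $\Delta X=X_v-X_u$. By the mean value theorem in $a$ and Taylor's formula in $x$,
\[
F(A_v,X_v)-F(A_u,X_u)=\partial_aF\,\Delta A+\partial_xF\,\Delta X+\tfrac12\partial_{xx}F\,(\Delta X)^2+R_{u,v},
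\]
with derivatives taken at $(A_u,X_u)$. Uniform continuity on compact sets gives $|R_{u,v}|\le r_N(\Delta A+(\Delta X)^2)$ with $r_N\to0$. Sum over the grid and let $N\to\infty$. The left side tends to $F(A_t,X_t)-F(A_0,X_0)$, the remainders vanish, and the first and third terms tend to the two integrals in \eqref{eq:Follmer}. Hence the remaining sum converges too, and \eqref{eq:Follmer} holds.
\end{proof}

\end{document}
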